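\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Smooth stabilizers of hyperbolic measures in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a hyperbolic measure of positive entropy for a $C^\infty$ diffeomorphism, in any dimension, determines its stable and unstable distributions up to finitely many choices, unless it is algebraically degenerate or partially SRB. For Anosov diffeomorphisms of $\T^d$ with totally irreducible linear part, we deduce that a fully supported ergodic measure outside these two classes, other than the measure of maximal entropy, has a virtually cyclic group of smooth symmetries. For equilibrium states we also treat reducible linear parts.
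\end{abstract}

\maketitle

\section{Introduction and statement of results}

Measure rigidity usually starts with a group and asks for its invariant measures. Brown \cite{Br} proposed to start with the measure. In the hyperbolic setting his problem takes the following form.
\begin{quote}\it
Let $\mu$ be a singular invariant measure of a hyperbolic diffeomorphism $a$. Which diffeomorphisms, besides the powers of $a$, can preserve $\mu$?
\end{quote}
For an Anosov diffeomorphism of $\T^2$, he proved that the stabilizer of an equilibrium state is virtually cyclic, provided the state is neither an SRB measure nor the measure of maximal entropy and its two exponents have different absolute values. The main step is to recover the stable and unstable foliations from the measure. Brown and Rodriguez Hertz \cite[\S5]{BRH} later obtained a measurable version of that step for hyperbolic measures on arbitrary surfaces. On the circle, the corresponding problem for $\times m$-invariant measures was studied by Hochman \cite{Ho}.

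In higher dimensions, much is known for groups of affine maps \cite{EL,BFLM,BQ,HS}. For nonlinear groups, Brown, Eskin, Filip and Rodriguez Hertz \cite{BEFR} derive extra invariance from a quantitative non-integrability condition, and measures are classified under expansion hypotheses on a random walk in \cite{BEFR,BEFR2,BZ}. The stabilizer problem supplies no such hypotheses. The group is unknown, it need not preserve a volume, and it may have many invariant subbundles.

In this article we recover the foliations from the measure in every dimension, with no assumption on the group and no conformality, domination or non-resonance assumption on $a$. We then determine the stabilizer on tori.

\subsection{Notation and definitions}
Let $M$ be a closed connected Riemannian manifold of dimension $d$. All diffeomorphisms are $C^\infty$. We write $\Diff(M;\mu)$ for the group of diffeomorphisms preserving a probability measure $\mu$, and $\Diff(M;[\mu])$ for the larger group preserving its measure class. For a field of subspaces $E$, put $g_*E(x)=Dg\,E(g^{-1}x)$.

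Throughout, $a$ is a diffeomorphism of $M$ and $\mu$ is an ergodic $a$-invariant probability measure with no zero Lyapunov exponent and with entropy $h_\mu=h_\mu(a)>0$. The stable and unstable distributions $E^s,E^u$ have dimensions $d_s,d_u$ and are tangent to the Pesin manifolds $W^s,W^u$. The conditional measures on these manifolds have dimensions $\delta^s,\delta^u$.

Normal forms give a notion of polynomial function on $W^u(x)$; see \S\ref{sec:nf}. We call $\mu$ \emph{$u$-nondegenerate} if, for a.e.\ $x$, no nonzero polynomial on $W^u(x)$ vanishes almost everywhere near $x$ for the conditional measure. This is automatic if $d_u=1$. It also holds if the conditional measures have full support in the leaves, as they do for H\"older equilibrium states of transitive Anosov diffeomorphisms \cite{Bo}.

We call $\mu$ \emph{forwards partially SRB} if every Borel set of full $\mu$-measure meets some $C^\infty$ embedded arc, contained in an unstable manifold, in a set of positive length. The standard examples are SRB measures and $u$-Gibbs states. Replacing $a$ by $a^{-1}$ defines \emph{$s$-nondegenerate} and \emph{backwards partially SRB} measures.

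There is a set of full measure that meets each unstable manifold in a set of Hausdorff dimension at most $\delta^u$. So a forwards partially SRB measure has $\delta^u\ge1$. By \cite{LY}, when $d_u=1$ the condition says exactly that $\mu$ is SRB.

\subsection{Statement of results}
The first theorem requires neither uniform hyperbolicity nor full support.

\begin{thm}\label{thm:A}
Suppose $\mu$ is $u$-nondegenerate and is not backwards partially SRB.
\begin{enumerate}
\item For every $g\in\Diff(M;[\mu])$ and a.e.\ $x$, either $g_*E^u(x)=E^u(x)$ or $g_*E^u(x)\cap E^s(x)\ne0$.
\item There is a measurable family of sets $\mathcal E(x)\ni E^u(x)$, each consisting of at most $\binom d{d_u}$ subspaces of $T_xM$, such that $g_*\mathcal E=\mathcal E$ almost everywhere for every $g\in\Diff(M;[\mu])$.
\end{enumerate}
\end{thm}

Call $\mu$ \emph{admissible} if it has full support, is $s$- and $u$-nondegenerate, and is not partially SRB in either direction. For a H\"older equilibrium state of a transitive Anosov diffeomorphism, only the last condition is a restriction. It holds, for example, when $h_\mu$ is less than the absolute value of every Lyapunov exponent. Thus every transitive Anosov diffeomorphism has a nonempty open set of H\"older potentials with admissible equilibrium states.

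If $a$ is Anosov and $M$ is a torus or a nilmanifold, there is a bi-H\"older homeomorphism $h$ such that $A=h\circ a\circ h^{-1}$ is a hyperbolic automorphism \cite{Man}.

\begin{thm}\label{thm:B}
Let $a$ be Anosov and let $\mu$ be admissible. The elements of $\Diff(M;\mu)$ that preserve both the stable and the unstable foliation form a subgroup of index at most $\binom d{d_u}^2$. If $M$ is a torus or a nilmanifold, $h$ conjugates this subgroup to a group of affine maps.
\end{thm}

A matrix $A\in\GL(d,\Z)$ is \emph{totally irreducible} if no nonzero power of $A$ preserves a proper nonzero rational subspace. Every hyperbolic element of $\GL(2,\Z)$ has this property.

\begin{thm}\label{thm:C}
Let $a$ be an Anosov diffeomorphism of $\T^d$ with totally irreducible linear part. If $\mu$ is admissible and is not the measure of maximal entropy, then the cyclic group generated by $a$ has finite index in $\Diff(\T^d;\mu)$.
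\end{thm}

Products show that abelian groups of higher rank occur when the linear part is reducible.

\begin{thm}\label{thm:D}
Let $a$ be any Anosov diffeomorphism of $\T^d$ and let $\mu$ be an admissible H\"older equilibrium state. If $h_*\mu$ is not invariant under translation by a nontrivial subtorus, then $\Diff(\T^d;\mu)$ has a finite index subgroup isomorphic to $\Z^k$ for some $k$.
\end{thm}

For linear maps we obtain a complete dichotomy.

\begin{cor}\label{cor:E}
Let $\mu$ be a H\"older equilibrium state of a totally irreducible hyperbolic automorphism of $\T^d$. Then either $\mu$ is Lebesgue measure or $\Diff(\T^d;\mu)$ is virtually cyclic.
\end{cor}

Neither hypothesis of Theorem \ref{thm:A} can be omitted. For a product of two automorphisms of $\T^2$, the product of area with a singular equilibrium state is singular and is not SRB, yet every area preserving diffeomorphism of the first factor preserves it. If $\mu$ lives on a submanifold whose tangent spaces do not contain $E^u$, diffeomorphisms fixing that submanifold pointwise can tilt $E^u$ in infinitely many ways. We do not classify the stabilizers of partially SRB measures. Also, our method uses high derivatives, whereas the theorem of \cite{Br} quoted above covers $C^1$ symmetries.

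To prove Theorem \ref{thm:A}, we first show that if $g$ is in general position, the lamination $g(W^u)$ carries the full entropy of $a$. If it is not tangent to $E^u$, backward iteration turns small pieces of its leaves into polynomial images inside stable manifolds. The entropy statement forces the limiting distribution of these polynomial maps to be invariant under a Lie group of reparametrizations, whose orbits produce the forbidden arcs.

This scheme is indebted to the exponential drift of Benoist and Quint \cite{BQ} and its development in \cite{EM,BRH,BEFR}. In particular, we borrow the measurable connection of Eskin and Mirzakhani \cite{EM} and its combination with normal forms from \cite{BEFR}. We use no random walk and none of the rigidity theorems of these four papers. The entropy estimate follows the method of Ledrappier and Young \cite{LY}.

\section{Preliminaries}

We refer to \cite{BP} for Pesin theory. Null sets are discarded without comment.

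\subsection{Lyapunov exponents}
Let $\lambda_1>\dots>\lambda_p>0>\lambda_{p+1}>\cdots$ be the exponents of $\mu$, with Oseledets spaces $E_i$. Put
\[F^i=\bigoplus_{j\le i}E_j,\qquad S^i=\bigoplus_{j>i}E_j,\qquad \lambda=\min_i|\lambda_i|,\qquad \Lambda=\max_i|\lambda_i|.\]
Thus $F^p=E^u$ and $S^p=E^s$. Fix an integer $K>(\Lambda/\lambda)^2$.

A positive measurable function $\ell$ is \emph{tempered} if $\log\ell(a^nx)=o(|n|)$ for a.e.\ $x$. Every tempered function has a tempered minorant $\rho$ with $\rho(a^{\pm1}x)\ge\rho(x)/e$. For a continuous linear cocycle and $\epsilon>0$ there are \emph{Lyapunov norms}, comparable to the given norms up to a tempered factor, in which one step multiplies the length of an Oseledets vector of exponent $\chi$ by a number between $e^{\chi-\epsilon}$ and $e^{\chi+\epsilon}$.

Let $J_x$ be the algebra of $K$-jets at $x$ of functions vanishing at $x$. Composition with $a^{-1}$ is a smooth linear cocycle on $J$. We write its Oseledets decomposition as $J_x=\bigoplus_\beta J_x^\beta$, where nonzero $\varphi\in J_x^\beta$ satisfy
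\[\|\varphi\circ a^{-n}\|=e^{-\beta n+o(|n|)}\qquad(n\to\pm\infty).\]
Clearly $J^\beta J^{\beta'}\subset J^{\beta+\beta'}$. The Oseledets spaces of a H\"older cocycle over a diffeomorphism are H\"older continuous on compact sets of measure arbitrarily close to one \cite{ABF}. This applies to the $J^\beta$.

\subsection{Conditional measures, dimension and entropy}\label{sec:LY}
For a measurable partition $\zeta$, let $\mu_x^\zeta$ denote the conditional measures. For $i\le p$, let $W^i$ be the Pesin manifolds tangent to $F^i$. We use the following results of \cite{LY}.

There are measurable partitions $\xi_1\ge\dots\ge\xi_p=\xi$ such that $\xi_i(x)$ is a relatively compact neighborhood of $x$ in $W^i(x)$. The partitions $a^{-n}\xi$ increase to the partition into points, and $H(a^{-n}\xi\mid\xi)=nh_\mu$. There are constants $\delta_i$ such that
\begin{equation}\label{eq:LY}
\lim_{r\to0}\frac{\log\mu_x^{\xi_i}(B(x,r))}{\log r}=\delta_i\quad\text{a.e.},\qquad h_\mu=\sum_{i=1}^p\lambda_i(\delta_i-\delta_{i-1}).
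\end{equation}
Here $\delta_0=0$, and we let $\xi_0$ be the partition into points.

\subsection{Normal forms}\label{sec:nf}
Use coordinates $(s,u)\in\R^{d_s}\times\R^{d_u}$. Give $s_i$ the weight $-\alpha_i<0$ and $u_i$ the weight $\beta_i>0$, where the weights are the Lyapunov exponents listed with multiplicity. Let $\Delta_t$ multiply each coordinate of weight $\beta$ by $e^{\beta t}$. A polynomial map or jet is \emph{resonant} if it commutes with every $\Delta_t$.

A polynomial self-map of $\R^{d_u}$ is \emph{sub-resonant} if its $i$th component has weighted degree at most $\beta_i$; constant terms are allowed. The sub-resonant maps with invertible derivative at $0$ form a Lie group $\cU$.

By \cite{KS}, on an invariant set of full measure there is a measurable family of $C^\infty$ diffeomorphisms $H^u_x\colon\R^{d_u}\to W^u(x)$ with the following properties. We have $H_x^u(0)=x$, and $D_0H_x^u$ maps each weight space isometrically onto the corresponding Oseledets space. The $C^{K+1}$ norms on balls of tempered radius are tempered. Finally,
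\[(H^u_{ax})^{-1}\circ a\circ H_x^u\in\cU,\qquad (H^u_x)^{-1}\circ H^u_y\in\cU\quad\text{for }y\in W^u(x).\]
Hence polynomials on $W^u(x)$, and their weighted degrees, are independent of the base point and are preserved by $a$. There are analogous maps $H^s_x$. Along the orbit of $x$ we write
\[N^u_{i,j}=(H^u_{a^jx})^{-1}\circ a^{j-i}\circ H^u_{a^ix},\]
and similarly $N^s_{i,j}$.

\begin{claim}\label{cl:charts}
After modifying $H_x^s,H_x^u$ by sub-resonant maps, there are charts $\Xi_x$ centered at $x$, defined on balls of tempered radius, with the following properties.
\begin{enumerate}
\item $\Xi_x^{\pm1}$ have tempered $C^{K+1}$ norms, $\Xi_x(s,0)=H^s_x(s)$, and $\Xi_x(0,u)=H_x^u(u)$.
\item $J_x^\beta$ is spanned by the nonconstant monomials of weight $\beta$.
\item In these charts, each of $a,a^{-1}$ has the form $R+E$, where $R$ is a resonant polynomial of degree at most $K$ with tempered coefficients and, for a tempered function $\ell$,
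\[|E(s,u)|\le\ell(x)\min(|s|,|u|)\,|(s,u)|^K.\]
\item The maps $N_{i,j}^s,N^u_{i,j}$ are resonant. The coefficients of $\Delta_{i-j}N_{i,j}^s$ and $\Delta_{i-j}N_{i,j}^u$ are bounded by $e^{o(|i|+|j|)}$.
\end{enumerate}
\end{claim}

\begin{proof}
Start with the chart $\exp_x(\exp_x^{-1}H^s_x(s)+\exp_x^{-1}H^u_x(u))$. Replace each coordinate function of weight $\beta$ by the polynomial of degree at most $K$ that represents its component in $J_x^\beta$. This change is tempered and has identity differential.

Restriction of jets to $W^u(x)$ is equivariant, so it commutes with the Oseledets projections. Only positive weights occur on $W^u(x)$, so the new $s_i$ vanish on the $u$-axis. The polynomials in $u$ of weighted degree at most $\beta_i$ form an invariant space, so the new $u_i$ restricts to such a polynomial. Thus the change preserves the $u$-axis and is sub-resonant there. The same holds on the $s$-axis, which gives (1).

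Property (2) follows from $J^\beta J^{\beta'}\subset J^{\beta+\beta'}$. It implies that the $K$-jets of $a^{\pm1}$ are resonant. Sub-resonant maps have degree at most $K$, so the Taylor remainder vanishes on both axes. This gives (3). Property (4) follows from (2) and the growth rates on $J^\beta$.
\end{proof}

The ideal of $W^u(x)$ in $J_x$ is generated by $\bigoplus_{\beta<0}J_x^\beta$. Hence the $K$-jet of $W^u(x)$ at $x$ is also H\"older continuous on sets of measure arbitrarily close to one.

\subsection{The measurable connection}
A resonant jet $L$ preserves both axes. We denote its restrictions, which are resonant polynomials, by $L^s$ and $L^u$. We compare jets at nearby points using exponential maps and parallel transport. The next claim is a version of the connection in \cite{EM,BEFR}, proved by a perturbation argument as in \cite{Ru}.

\begin{claim}\label{cl:conn}
For $y,y'$ in a set of full measure with $y'\in W^u(y)$, there are invertible resonant $K$-jets $L_j$, $j\ge0$, depending measurably on $(y,y')$, such that the jets
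\[\Xi_{a^{-j}y'}\circ L_j\circ\Xi_{a^{-j}y}^{-1}\]
conjugate the $K$-jets of $a^{-1}$ along the two backward orbits and tend to the identity exponentially fast.
\end{claim}

\begin{proof}
Let $B_j,B_j'$ be the one-step maps of the cocycle $J$ along the two backward orbits. Then $B_j'-B_j$ decays exponentially. We first find $P_j=I+Y_j$ with $B_j'P_j=P_{j+1}B_j$, that is,
\[Y_{j+1}-B_jY_jB_j^{-1}=(B_j'-B_j)(I+Y_j)B_j^{-1}.\]
Take $c>0$ smaller than the decay rate and than all gaps between exponents of $J$. Then $-c$ is not an exponent of the cocycle $Y\mapsto B_jYB_j^{-1}$. Use a Lyapunov norm for this cocycle, and give sequences the norm $\sup_{j\ge j_0}e^{cj}\|Y_j\|$. The left side has a right inverse bounded independently of $j_0$: sum forwards on the exponents below $-c$ and backwards on the others. The linear part of the right side has norm tending to zero as $j_0\to\infty$. The contraction principle gives an exponentially decaying solution for $j\ge j_0$, and the equation extends it to $j\ge0$.

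Let $\pi_\beta,\pi'_\beta$ be the Oseledets projections along the two orbits. Each block $\pi'_{\beta'}P_j\pi_\beta$ also intertwines $B_j$ and $B_j'$. If it is nonzero, its norm therefore has exponential rate $\beta'-\beta$. It grows at most subexponentially, so the blocks with $\beta'\neq\beta$ decay exponentially. Deleting them, we may assume that $P_j$ preserves weights.

The defect $P_j(\varphi\psi)-P_j(\varphi)P_j(\psi)$ is equivariant, preserves weights, and decays exponentially. Transporting it to time $0$ changes its norm by a factor $e^{o(j)}$, so it vanishes. Thus $P_j$ is an algebra isomorphism that preserves weights, and it is induced by a resonant jet $L_j$. The same transport argument shows that $P_0$ is the limit of the transports of $\sum_\beta\pi'_\beta\pi_\beta$ from time $-j$. This proves measurability.
\end{proof}

We write $L(y,y')=L_0^u$. It is an element of $\cU$ fixing $0$.

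\subsection{A generating partition}\label{sec:P}
Fix a tempered function $\rho$ with $\rho(a^{\pm1}x)\ge\rho(x)/e$, so small that Claim \ref{cl:charts} applies on $B(x,2\rho(x))$ and the chart coordinates there have norm at most $1$. Since both axes are invariant, we may also require that on this ball $a$ contracts the $s$-coordinate, and $a^{-1}$ contracts the $u$-coordinate, by $e^{-\lambda/2}$ in a Lyapunov norm.

Let $X$ be a set of positive measure on which $\rho$ is bounded below. Ma\~n\'e's lemma \cite{Ma} states that if $\log\psi$ is integrable, there is a countable partition $\cP$ of finite entropy with $\diam\cP(x)\le\psi(x)$ almost everywhere. Apply it with $\psi=C^{-r}$ on $X$ and $\psi$ constant elsewhere, where $r$ is the first return time to $X$ and $C$ is large. Writing $\cP_i^j=\bigvee_{k=i}^ja^{-k}\cP$, we obtain
\begin{equation}\label{eq:shadow}
x\in X,\ w\in\cP_0^n(x)\quad\Longrightarrow\quad\dist(a^jx,a^jw)\le\rho(a^jx)\quad(0\le j\le n).
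\end{equation}
It follows that $\cP$ is a generator, and that the atom of $\cP^-=\cP_{-\infty}^0$ through $y$ lies on the $u$-axis of the chart at $y$. Let $\mu_y^-$ be the conditional measure on this atom.

\begin{claim}\label{cl:alg}
If $\mu$ is $u$-nondegenerate, then for a.e.\ $y$ the measure $\mu^-_y$ gives zero mass to every proper algebraic subset of $W^u(y)$.
\end{claim}

\begin{proof}
Put $\zeta_n=\xi\vee a^n\cP^-$. An unstable leaf contains only countably many atoms of $\xi$ with nonempty interior. So $\mu_y^{\zeta_0}$ is the normalized restriction of $\mu_y^-$ to a set of positive measure. By the ergodic theorem, $-\frac1n\log\mu_y^-(\cP_1^n(y))\to h_\mu$. Fatou's lemma then gives $H(\cP_1^n\mid\zeta_0)\ge nh_\mu-o(n)$. Also
\[H(\cP_1^n\mid a^{-n}\xi)\le\sum_{0\le j<n}H(\cP\mid a^{-j}\xi)=o(n).\]
Hence, for each $k$,
\[\sum_{0\le j<n}H(a^{-k}\xi\mid\zeta_{jk})=H(a^{-nk}\xi\mid\zeta_0)\ge nkh_\mu-o(n).\]
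The summands increase and are bounded by $H(a^{-k}\xi\mid\xi)=kh_\mu$, so they converge to this value. Thus $\bigwedge_n\zeta_n$ is conditionally independent of every $a^{-k}\xi$ given $\xi$, and therefore equals $\xi$. By the reverse martingale theorem, $\mu_y^{\zeta_n}\to\mu_y^\xi$ weakly.

Fix $D$. Let $f_n(y)$ be the largest $\mu_y^{\zeta_n}$-mass of the zero set of a nonzero polynomial of weighted degree at most $D$. Compactness of the unit sphere of such polynomials and nondegeneracy give $\limsup f_n<1$ almost everywhere. If $f_0>0$ on a set of positive measure, martingale convergence along $a^{-n}\xi\vee\cP^-=a^{-n}\zeta_n$ gives $f_n(a^nw)\to1$ for a set of $w$ of positive measure. This is impossible, because $f_n\circ a^n$ has the same distribution as $f_n$. So $f_0=0$ for every $D$, and the claim follows.
\end{proof}

\section{Foliation rigidity}

This section proves Theorem \ref{thm:A}(1) under a stronger transversality assumption.

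\begin{prop}\label{prop:main}
Let $\mu$ be $u$-nondegenerate and let $g\in\Diff(M;[\mu])$. Suppose that, on a set of positive measure,
\begin{equation}\label{eq:gen}
g_*F^i\cap S^i=0\quad(1\le i\le p)\qquad\text{and}\qquad g_*E^u\ne E^u.
\end{equation}
Then $\mu$ is backwards partially SRB.
\end{prop}

Put $\cG(x)=g(W^u(g^{-1}x))$, $\eta_i=g\xi_i$ and $\eta=\eta_p$. Let $\kappa_x^i$ be the conditional measures of $g_*\mu$ for $\eta_i$. By \eqref{eq:LY}, they have pointwise dimension $\delta_i$.

Where \eqref{eq:gen} holds, the germ of $\cG(x)$ is a graph $s=\psi_x(u)$ in the chart $\Xi_x$, and $D_0\psi_x\ne0$. Let $\theta$ be the least ratio $\beta/\alpha_i$ such that a monomial of weight $\beta$ occurs in the Taylor series of the $i$th component of $\psi_x$. The linear term shows that $0<\theta\le\Lambda/\lambda$. Only monomials of degree less than $K$ can attain the minimum, so $\theta$ takes finitely many values. Let $\sigma_x$ be the sum of the terms that attain it. Then
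\begin{equation}\label{eq:symbol}
\sigma_x\circ\Delta_t=\Delta_{-\theta t}\circ\sigma_x,\qquad \sigma_x=\lim_{t\to+\infty}\Delta_{-\theta t}\circ\psi_x\circ\Delta_{-t}\neq0.
\end{equation}
We call a polynomial map satisfying the first identity \emph{$\theta$-homogeneous}.

By the theorems of Lusin and Egorov, we may choose a compact set $X$ of positive measure, on which \eqref{eq:gen} holds, with the following properties.
\begin{itemize}
\item $\theta$ is constant, the angles between $g_*F^i$ and $S^i$ are bounded below, $\rho$ is bounded below, and $dg_*\mu/d\mu$ is bounded above.
\item The dimension limits for $\kappa^i_x$ are uniform. So are the subexponential estimates for the charts, the normal forms, and the Lyapunov norms for a sequence $\epsilon\to0$.
\item $X\cap\eta_i(x)$ lies in a disc of uniformly bounded geometry tangent at $x$ to $g_*F^i(x)$. For $i=p$ this disc is the graph of $\psi_x$, whose $C^{K+1}$ norm is uniformly bounded.
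\item $\sigma_x$ is bounded away from zero, and the $K$-jet of $\cG(x)$ at $x$ is H\"older continuous.
\end{itemize}
Let $\nu$ be the normalized restriction of $g_*\mu$ to $X$, so that $\nu\le C\mu$. Let $\cP$ be the partition associated with $X$ in \S\ref{sec:P}.

\subsection{Entropy along the image lamination}

\begin{claim}\label{cl:exp}
Uniformly for $x\in X$, $w\in X\cap\eta_i(x)\cap\cP_0^n(x)$ and $0\le j\le n$, the coordinates $(s_j,u_j)$ of $a^jw$ in the chart at $a^jx$ satisfy
\[|(s_j,u_j)|\le e^{-\lambda_i(n-j)+o(n)},\qquad |s_j|\le e^{-\lambda n+o(n)}.\]
\end{claim}

\begin{proof}
By \eqref{eq:shadow} and the choice of $\rho$, we have $|u_j|\le e^{-\lambda(n-j)/2+o(n)}$ and $|s_j|\le e^{o(n)}|s_0|$. Also $|s_0|\le C|u_0|$. Thus, for any $\epsilon>0$, the two orbits are exponentially close up to time $(1-\epsilon)n$. Until that time the nonlinear terms are negligible in the $\epsilon$-Lyapunov norm.

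The vector $(s_0,u_0)$ makes a definite angle with $S^i$. A cone of fixed aperture about $F^i$ containing it is therefore invariant up to time $(1-\epsilon)n$, and the $F^i$-component grows by at least $e^{\lambda_i-2\epsilon}$ at each step. As $\epsilon$ is arbitrary, the first estimate follows. Its case $j=0$ gives the second.
\end{proof}

From now on, $x$ has law $\nu$, the integer $n$ is independent of $x$ and uniform in $[T,2T)$, and $T\to\infty$.

\begin{claim}\label{cl:ent}
For every $k$ and every atom $B$ of $\cP_{-k}^k$,
\[\nu(a^{-n}B\mid\eta\vee\cP_0^n)(x)-\mu^-_{a^nx}(B)\longrightarrow0\quad\text{in probability.}\]
\end{claim}

\begin{proof}
Put $h_i=\sum_{j\le i}\lambda_j(\delta_j-\delta_{j-1})$. We show by induction on $i$ that, uniformly on $X$,
\begin{equation}\label{eq:ind}
\kappa_x^i(X\cap\cP_0^n(x))\le e^{-nh_i+o(n)}.
\end{equation}
The case $i=0$ is trivial. By Claim \ref{cl:exp}, the set $Y=X\cap\eta_i(x)\cap\cP_0^n(x)$ lies in $B(x,r)$, where $r=e^{-\lambda_in+o(n)}$. For $w\in Y$, the inductive hypothesis and the inclusion $B(w,r)\subset B(x,2r)$ give
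\[\kappa_w^{i-1}(Y)\le e^{-nh_{i-1}+o(n)}\,r^{-\delta_{i-1}}\,\kappa_w^{i-1}(B(x,2r)).\]
This inequality is trivial for atoms of $\eta_{i-1}$ that miss $Y$. Integrate it over $\eta_i(x)$ and use $\kappa_x^i(B(x,2r))=r^{\delta_i+o(1)}$ to obtain \eqref{eq:ind}.

Taking $i=p$ and applying Fatou's lemma, we get $H_\nu(\cP_0^n\mid\eta)\ge nh_\mu-o(n)$. Since $\nu\le C\mu$, the Shannon--McMillan--Breiman theorem in $L^1$ now gives
\[0\le D_n:=\int\log\frac{\nu_x^\eta(\cP_0^n(x))}{\mu(\cP_0^n(x))}\,d\nu(x)=o(n).\]
By the chain rule, $D_{n+k}-D_n$ is the mean relative entropy, on $\cP_0^{n+k}$, of $\nu(\,\cdot\mid\eta\vee\cP_0^n)$ with respect to $\mu(\,\cdot\mid\cP_0^n)$. Its average over $n\in[T,2T)$ tends to zero. By Pinsker's inequality, the first term in the claim differs from $\mu(B\mid\cP_{-n}^0)(a^nx)$ by a quantity tending to zero in probability. Martingale convergence completes the proof.
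\end{proof}

\subsection{A polynomial model}
For $x\in X$ define the $\theta$-homogeneous map
\[Q_{x,m,n}=N^s_{0,-m}\circ\sigma_x\circ N^u_{n,0}\colon\R^{d_u}\to\R^{d_s}.\]
It predicts the position of a point of $\cG(x)$ at time $-m$ from its position at time $n$.

\begin{claim}\label{cl:model}
There is $\epsilon_0>0$ such that, as $n\to\infty$,
\[\dist\bigl(a^{-m}w,\ H^s_{a^{-m}x}(Q_{x,m,n}(u_n))\bigr)\longrightarrow0\]
uniformly for $x\in X$, $w\in X\cap\eta(x)\cap\cP_0^n(x)$ and $|m-\theta n|\le\epsilon_0n$.
\end{claim}

\begin{proof}
We use the coordinates $(s_j,u_j)$ of Claim \ref{cl:exp}, also for negative $j$. Positive constants $c$ below depend only on the exponents and on $\theta$.

\emph{From time $n$ to time $0$.} Put $v_j=N^u_{j,n}(u_j)$, so that $|v_n|\le1$. If $|v_j|\le2$, then $|\Delta_{n-j}u_j|\le e^{o(n)}$ by Claim \ref{cl:charts}(4). Also $|\Delta_{n-j}s_j|\le|s_j|$. Write the next backward step as $R+E$. The map $R$ commutes with $\Delta_{n-j}$ and equals $N^u_{j,j-1}$ on the $u$-axis. Hence
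\[\bigl|\Delta_{n-j}\bigl(u_{j-1}-N^u_{j,j-1}(u_j)\bigr)\bigr|\le e^{o(n)}|s_j|\Bigl(1+e^{\Lambda(n-j)}|(s_j,u_j)|^K\Bigr)\le e^{o(n)}|s_j|,\]
by Claim \ref{cl:exp} and $K\lambda\ge\Lambda$. It follows that $|v_{j-1}-v_j|\le e^{-\lambda n+o(n)}$. By induction, this holds for all $j$ when $n$ is large. With $\bar u=N^u_{n,0}(u_n)$, we conclude that
\[|\Delta_n\bar u|\le e^{o(n)},\qquad|\Delta_n(u_0-\bar u)|\le e^{-cn}.\]

\emph{At time $0$.} We have $s_0=\psi_x(u_0)$. In the $i$th component of the Taylor polynomial of $\psi_x-\sigma_x$ of degree $K$, every monomial has weight at least $\theta\alpha_i+c$. The remainder is $O(|u_0|^{K+1})$, and $K\lambda\ge\theta\Lambda$. So $\bar s=\sigma_x(\bar u)$ satisfies
\begin{equation}\label{eq:mid}
|\Delta_{-\theta n}\bar s|\le e^{o(n)},\qquad|\Delta_{-\theta n}(s_0-\bar s)|\le e^{-cn}.
\end{equation}

\emph{From time $0$ to time $-m$.} Let $\bar m=\lfloor\theta n\rfloor$ and $j_0=\lfloor(\theta-\epsilon_0)n\rfloor$, where $0<\epsilon_0<\theta$. Put $v'_j=N^s_{-j,-\bar m}(s_{-j})$. By \eqref{eq:mid}, $|v_0'|\le e^{o(n)}$. Suppose that $j\le j_0$, that the orbit has remained in the $\rho$-balls down to time $-j$, and that $|v_j'-v_0'|\le1$. Then
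\[|\Delta_{j-\bar m}s_{-j}|\le e^{o(n)},\qquad|u_{-j}|\le e^{-\lambda n+o(n)}.\]
Since $\theta\le\Lambda/\lambda$, these imply
\[|(s_{-j},u_{-j})|\le e^{-(\lambda^2/\Lambda)(\bar m-j)+o(n)}.\]
This is exponentially small in $n$, so the next point also lies in its $\rho$-ball. As $K\lambda^2/\Lambda\ge\Lambda$, the estimate of the first step, with $s$ and $u$ interchanged, gives $|v'_{j+1}-v'_j|\le e^{o(n)}|u_{-j}|$. The induction therefore reaches $j_0$. Together with \eqref{eq:mid}, it yields
\[\dist\bigl(a^{-j_0}w,\ a^{-j_0}H_x^s(\bar s)\bigr)\le e^{-cn}\]
for large $n$. At most $2\epsilon_0n+1$ iterates remain. Choose $\epsilon_0$ with $2\epsilon_0\log\operatorname{Lip}(a^{-1})<c$, and note that $a^{-m}H^s_x(\bar s)=H^s_{a^{-m}x}(Q_{x,m,n}(u_n))$.
\end{proof}

We next choose $m$ so that the model has unit size. Pullback by $Q_{x,m,n}$ maps polynomials in $s$ of weight $-\alpha_i$ to polynomials in $u$ of weight $\theta\alpha_i$. On each of these spaces the normal forms define a cocycle with a single exponent. Let $\tau(x,m,n)$ be the maximum over $i$ of the norms of these pullback maps, computed with Lyapunov norms at $a^{-m}x$ and $a^nx$ for a small fixed $\epsilon$. There are constants $0<c<C$ such that increasing $m$ by one raises $\log\tau$ by an amount in $[c,C]$, and increasing $n$ by one lowers it by an amount in $[c,C]$.

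Let $m(x,n)$ be the least integer $m$ with $\tau(x,m,n)\ge1$. The map $n\mapsto m(x,n)$ takes each value a bounded number of times. By Claim \ref{cl:charts}(4), $m(x,n)=\theta n+o(n)$ uniformly on $X$. With $m=m(x,n)$, set
\[\omega=(y,z,Q)=(a^nx,\ a^{-m}x,\ Q_{x,m,n}),\qquad\Phi=H_z^s\circ Q.\]

The laws of $y$ and $z$ are at most $C\mu$, uniformly in $T$. For $z$, this holds because $m(x,n)$ ranges over a fixed interval of length $O(T)$ with bounded multiplicity. Since $1\le\tau\le e^C$, it follows that $Q$ is tight in the space of \emph{nonzero} $\theta$-homogeneous maps. Pass to a sequence $T\to\infty$ along which $\omega$ converges in law. In the limit, $y$ has law $\mu$ by the ergodic theorem, and $z$ has law at most $C\mu$. Let $\Pi_y$ be the limiting conditional law of $\Phi$ given $y$.

We use two observations in taking further limits. First, suppose that the law of a coordinate is bounded by a fixed finite measure, up to an error tending to zero in total variation. By Lusin's theorem, measurable functions of that coordinate, such as charts and normal forms, may then be treated as continuous. Second, by the bound on the law of $z$ and tightness of $Q$,
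\begin{equation}\label{eq:contract}
\diam a^k\Phi(B(0,1))+\sum_{j=1}^K\|D_0^j(a^k\Phi)\|\longrightarrow0\qquad(k\to+\infty)
\end{equation}
uniformly outside an event of arbitrarily small probability, and uniformly in $T$.

\subsection{Two couplings}
Let $\mathcal Y$ be the Borel set of continuous maps $\Phi\colon\R^{d_u}\to M$ such that, for every ball $B$, the map $\Phi|_B$ is nonconstant and $\diam a^k\Phi(B)\to0$ as $k\to+\infty$. Identify $\Phi$ with $a^k\Phi$ for all $k\in\Z$. The quotient is a standard Borel space: select from each class the last iterate for which the image of the unit ball has more than half of its maximal diameter. The group $\cU$ acts on the quotient by composition on the right. Write $[\Pi_y]$ for the image of $\Pi_y$ in the quotient.

Let $\mu^{(2)}$ be the law of $(y,y')$, where $y$ has law $\mu$ and $y'$ has conditional law $\mu_y^-$.

\begin{claim}\label{cl:first}
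For $\mu^{(2)}$-a.e.\ $(y,y')$, we have $[\Pi_{y'}]=[\Pi_y]\cdot(H_y^u)^{-1}H^u_{y'}$.
\end{claim}

\begin{proof}
Given $n$ and $x$, sample $x'$ and $w$ independently from $\nu(\,\cdot\mid\eta\vee\cP_0^n)(x)$. The three points are exchangeable. Let $\omega'=(y',z',Q')$ and $\Phi'$ be the data of $x'$, and put $k=m(x',n)-m(x,n)$ and $y''=a^nw$. Pass to a subsequence along which $(\omega,\omega',k,y'')$ converges in law, allowing $k=\pm\infty$.

By Claim \ref{cl:ent}, and since $\cP$ is a generator, the following holds in the limit. Given $\omega$, the point $y'$ has law $\mu^-_y$. Given $(\omega,\omega',k)$, the point $y''$ has law $\mu_y^-$.

Before passing to the limit, apply Claim \ref{cl:model} to both $x$ and $x'$ with $m=m(x,n)$. If $u,u'$ are the $u$-coordinates of $a^nw$ in the charts at $y,y'$, it gives
\begin{equation}\label{eq:two}
\dist(\Phi(u),a^k\Phi'(u'))\longrightarrow0.
\end{equation}
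The same is true with $x'$ in place of $w$.

On the limiting event $k=+\infty$, \eqref{eq:contract} and \eqref{eq:two} imply that the nonconstant polynomial map $Q\circ(H_y^u)^{-1}$ takes the same value at $y'$ and $y''$. By Claim \ref{cl:alg}, this has probability zero. By symmetry, $k=-\infty$ also has probability zero.

Now \eqref{eq:two} gives, almost surely in the limit,
\[\Phi\circ(H_y^u)^{-1}=a^k\circ\Phi'\circ(H_{y'}^u)^{-1}\qquad\mu^-_y\text{-a.e.}\]
Both sides are polynomial maps from $W^u(y)$ to $W^s(z)$. By Claim \ref{cl:alg}, they agree everywhere. Given $(y,y')$, the map $\Phi$ has law $\Pi_y$, and by symmetry $\Phi'$ has law $\Pi_{y'}$. The claim follows.
\end{proof}

\begin{claim}\label{cl:second}
For $\mu^{(2)}$-a.e.\ $(y,y')$, we have $[\Pi_{y'}]\cdot L(y,y')=[\Pi_y]$.
\end{claim}

\begin{proof}
This time sample $x'$ from $\nu(\,\cdot\mid\cP_{-\infty}^n)(x)$, and define $\omega',\Phi',k$ as before. This coupling is symmetric. If $f=d\nu/d\mu$, it differs from the coupling defined by $\mu(\,\cdot\mid\cP_{-\infty}^n)(x)$ by at most $\|f-\mathbb E_\mu(f\mid\cP_{-\infty}^n)\|_1\to0$ in total variation. Thus the law of $(y,y')$ is at most $C\mu^{(2)}$ up to a vanishing error. In particular, the constants of Claim \ref{cl:conn} for $(y,y')$ are uniform outside an event of small probability. Moreover, in any limit, $y'$ has law $\mu^-_y$ given $\omega$.

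The points $x,x'\in X$ are exponentially close in $n$. So are the $K$-jets of $\cG(x)$ and $\cG(x')$, by H\"older continuity. By Claim \ref{cl:conn}, the jet $L_n^{-1}$ therefore takes the graph of $\psi_{x'}$ to the graph of a jet $\tilde\psi$ exponentially close to that of $\psi_x$.

Put $D_t(s,u)=(\Delta_{-\theta t}s,\Delta_tu)$. For a resonant jet $L$, every monomial involving both $s$ and $u$ has strictly larger weight for $D_t$ than the coordinate in which it occurs. Hence $D_tLD_{-t}\to L^s\times L^u$ as $t\to+\infty$. By \eqref{eq:symbol}, the $\theta$-homogeneous part of $\tilde\psi$ is consequently
\[\tilde\sigma=(L_n^s)^{-1}\circ\sigma_{x'}\circ L_n^u.\]
Thus $\tilde\sigma$ is exponentially close to $\sigma_x$.

Let $m=m(x,n)$ and $\tilde Q=N^s_{0,-m}\circ\tilde\sigma\circ N^u_{n,0}$, with the normal forms taken along the orbit of $x$. Both $\tilde\sigma$ and $\sigma_x$ are $\theta$-homogeneous, and $m=\theta n+o(n)$. By Claim \ref{cl:charts}(4), the dilations cancel up to a factor $e^{o(n)}$, so $\tilde Q-Q\to0$. Equivariance of the connection gives
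\[Q_{x',m,n}\circ L_0^u=L^s_{n+m}\circ\tilde Q,\qquad\text{so}\qquad a^k\circ\Phi'\circ L_0^u=H^s_{a^{-m}x'}\circ L^s_{n+m}\circ\tilde Q.\]
By Claim \ref{cl:conn}, the $K$-jet of $H^s_{a^{-m}x'}\circ L^s_{n+m}$ is exponentially close to that of $H_z^s$. Therefore the distance between the $K$-jets at $0$ of $a^k\circ\Phi'\circ L(y,y')$ and of $\Phi$ tends to zero in probability.

Pass to a limit in law. The $K$-jet of $\Phi$ is nonconstant, so \eqref{eq:contract} excludes $k=+\infty$. Symmetry excludes $k=-\infty$. We obtain two maps into $W^s(z)$ with the same $K$-jet at $0$. In the coordinates $H_z^s$, both are $\theta$-homogeneous, and so have degree at most $K$. Hence $a^k\circ\Phi'\circ L(y,y')=\Phi$. Conditioning on $(y,y')$ proves the claim.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
Let $U_y\subset\cU$ be the stabilizer of $[\Pi_y]$. Stabilizers for a Borel action of a Lie group on a standard Borel space are closed \cite[\S2.1]{Zi}, so $U_y$ is a Lie group. By Claims \ref{cl:first} and \ref{cl:second}, it contains
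\[(H_y^u)^{-1}\circ H^u_{y'}\circ L(y,y')\]
for $\mu_y^-$-a.e.\ $y'$. This element sends $0$ to $(H_y^u)^{-1}(y')$. Thus $\mu_y^-$ is carried by $H^u_y(U_y\cdot0)$.

Let $Z$ be a Borel set of full measure. Shrinking it, we may assume that it is $a$-invariant. The law of $z=\Phi(0)$ is absolutely continuous with respect to $\mu$. So, for a.e.\ $y$, the condition $\Phi(0)\in Z$ holds $[\Pi_y]$-almost surely. By invariance and Fubini's theorem, there is a map $\Phi=H_z^s\circ Q$ such that
\[\Phi(\gamma(0))\in Z\quad\text{for Haar-a.e.\ }\gamma\in U_y.\]

The smooth map $\gamma\mapsto\Phi(\gamma(0))$ from $U_y$ to $W^s(z)$ is not locally constant. Otherwise it would take only countably many values, and $\mu_y^-$ would be carried by countably many level sets of $Q\circ(H^u_y)^{-1}$, contrary to Claim \ref{cl:alg}. Choose a small coordinate box in $U_y$ on which one partial derivative of this map does not vanish. By Fubini's theorem, some segment in that direction is mapped to a smooth embedded arc in $W^s(z)$, almost all of whose points lie in $Z$. Hence $\mu$ is backwards partially SRB. \qed

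\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}

We use the following form of Lov\'asz's exterior algebra argument \cite{Lo}.

\begin{claim}\label{cl:lin}
For $1\le j\le r$ and $1\le i\le p$, let $\R^d=V^i_j\oplus W^i_j$ with $\dim V_j^i=d_i$. Suppose that whenever $j\neq k$ there is an $i$ with $V_j^i\cap W_k^i\ne0$. Then $r\le\prod_i\binom d{d_i}$.
\end{claim}

\begin{proof}
Let $v_j\in\bigotimes_i\bigwedge^{d_i}\R^d$ be the tensor product of volume elements of the spaces $V_j^i$. Taking wedge products with volume elements of the $W_k^i$ defines a linear functional $l_k$. We have $l_k(v_j)\ne0$ exactly when $j=k$. So the $v_j$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\Gamma\subset\Diff(M;[\mu])$ be a countable subgroup containing $a$, and put $\mathcal E_\Gamma(x)=\{g_*E^u(x):g\in\Gamma\}$. Apply Proposition \ref{prop:main} to $g_2^{-1}g_1$. For a.e.\ $x$, if $g_{1*}E^u(x)\ne g_{2*}E^u(x)$, then $g_{1*}F^i(x)\cap g_{2*}S^i(x)\ne0$ for some $i\le p$. By Claim \ref{cl:lin}, $\mathcal E_\Gamma(x)$ is finite.

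Suppose (1) fails for $g$. On a set $Y$ of positive measure, $g_*E^u$ is then the graph of a nonzero linear map $E^u\to E^s$ of bounded norm. For a.e.\ $x$, there are infinitely many $n>0$ with $a^{-n}x\in Y$. Along these times, the spaces $(a^ng)_*E^u(x)$ differ from $E^u(x)$ and converge to it. This contradicts finiteness for $\Gamma=\langle a,g\rangle$, and proves (1).

By (1) and Claim \ref{cl:lin} with a single splitting, $\mathcal E_\Gamma(x)$ has at most $\binom d{d_u}$ elements. Its cardinality is constant by ergodicity. Choose $\Gamma$ to maximize this constant. For every $g\in\Diff(M;[\mu])$ we then have $\mathcal E_{\langle\Gamma,g\rangle}=\mathcal E_\Gamma$ almost everywhere. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The bundles $E^s,E^u$ are now continuous. For $g\in\Diff(M;\mu)$, the set where $g_*E^u$ is transverse to $E^s$ and different from $E^u$ is open. It is null by Theorem \ref{thm:A}, hence empty. Thus $\{g_*E^u=E^u\}$ is both open and closed. Since $M$ is connected, two distinct bundles in the orbit of $E^u$ differ at every point. The orbit therefore has at most $\binom d{d_u}$ elements. The same holds for $E^s$, and the index bound follows.

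Now let $M=N/\Sigma$ be a nilmanifold. The stable and unstable leaves of $A$ are the orbits of connected subgroups $N^s,N^u$ with trivial intersection, and these leaves are dense. Let $f$ be a lift to $N$ of a homeomorphism preserving both foliations. Its action on $\Sigma$ extends to an automorphism $B$ of $N$, and $q(x)=f(x)B(x)^{-1}$ is $\Sigma$-periodic. For $v\in N^s$,
\[N^sq(vx)=N^sq(x)B(v)^{-1}.\]
So the $B(N^s)$-orbit of $N^sq(x)$ in $N^s\backslash N$ is bounded. The action is polynomial in Mal'cev coordinates, so this orbit is a point. Thus $N^sq$ is constant on stable leaves, and therefore constant. Likewise $N^uq$ is constant. Hence $q$ is constant and $f$ is affine.
\end{proof}

\section{Proof of Theorems \ref{thm:C} and \ref{thm:D}}

In this section $\nu=h_*\mu$, and $E^s,E^u$ denote the invariant subspaces of $A$. By Theorem \ref{thm:B}, a finite index subgroup of $\Diff(\T^d;\mu)$ is conjugate to a group $G\ni A$ of affine maps preserving $\nu$ and both linear foliations. Let $\bar G\subset\GL(d,\Z)$ be its group of linear parts. We regard characters as row vectors and write $e(t)=e^{2\pi it}$.

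\subsection{Totally irreducible linear part}
We use two theorems about toral automorphisms.
\begin{itemize}
\item (Einsiedler and Lindenstrauss \cite{EL}.) For a faithful $\Z^2$-action by automorphisms of $\T^d$ containing a totally irreducible element, an ergodic invariant measure that has positive entropy for some element is Haar measure.
\item (He and de Saxc\'e \cite[Corollary 1.2]{HS}.) Let $\varpi$ be a probability measure on $\GL(d,\Z)$ with a finite exponential moment, whose support generates a group with connected semisimple Zariski closure. Let $V_0$ be the sum of the irreducible subspaces of $\R^d$ on which this group is bounded. For each $x\in\T^d$, either $\varpi^{*n}*\delta_x$ converges to Haar measure, or $x\in\Q^d+V_0+W_0$ modulo $\Z^d$ for some proper rational invariant subspace $W_0$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The measure $\nu$ is not Haar measure. The translations preserving it form a proper closed $A$-invariant subgroup of $\T^d$, which is finite by irreducibility. It therefore suffices to show that $\langle A\rangle$ has finite index in $\bar G$.

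We first show that $\nu$ gives zero mass to the image of every proper affine subspace. Otherwise choose such an image $Y$, with positive mass and least dimension. Two of its iterates meet in positive measure, so by minimality $A^qY=Y$ for some $q>0$. By total irreducibility, the direction of $Y$ contains no nonzero integer vector. Thus $Y$ is an injective image of an affine space, on which $A^q$ acts as a hyperbolic affine map. Poincar\'e recurrence gives an atom, contradicting ergodicity and positive entropy.

Let $\mathbf G$ be the identity component of the Zariski closure of $\bar G$, and let $G_1=\bar G\cap\mathbf G$. The group $G_1$ contains a nonzero power of $A$, so it acts irreducibly on $\Q^d$. The fixed space of the unipotent radical of $\mathbf G$ is nonzero, rational and invariant. Hence $\mathbf G$ is reductive.

Suppose $G_1$ is not abelian. Then $[G_1,G_1]$ has nontrivial connected semisimple Zariski closure. Its fixed space is rational and $G_1$-invariant, hence zero. Choose $\varpi$ as above with support generating $[G_1,G_1]$. Each space $V_0+W_0$ is proper. Indeed, otherwise the action on $\R^d/W_0$ would be bounded and integral, hence finite, hence trivial by connectedness, and complete reducibility would give a nonzero fixed vector.

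Let $\check\nu$ be the image of $\nu$ under $x\mapsto-x$. The measure $\nu*\check\nu$ is $\bar G$-invariant, and it gives zero mass to each of the countably many sets $\Q^d+V_0+W_0$. By the theorem of He and de Saxc\'e, it is Haar measure. Its Fourier coefficients are $|\hat\nu|^2$, so $\nu$ is Haar measure, a contradiction.

Thus $G_1$ is abelian, and it lies in the group of units of the number field $\Q[A]$. If $\langle A\rangle$ had infinite index in $\bar G$, there would be $B\in G_1$ with $\langle A,B\rangle\cong\Z^2$. Choose $x\mapsto Bx+t$ in $G$. Its commutator with $A$ is a translation by $\pm(A-I)t$, which has finite order. Hence $kt=0$ for some integer $k>0$. The image of $\nu$ under multiplication by $k$ is invariant under $A$ and $B$, is ergodic, and has $A$-entropy $h_\mu>0$. By the theorem of Einsiedler and Lindenstrauss, it is Haar measure. Then $\mu$ has maximal entropy, contrary to hypothesis.
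\end{proof}

\subsection{Equilibrium states}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The measure $\nu$ is the equilibrium state for $A$ of a H\"older function $\phi$. The points homoclinic to $0$ form a dense subgroup of $\T^d$, which $\bar G$ preserves. By \cite{Ha}, $\nu$ is the unique probability measure such that, for every homoclinic $v$,
\[\frac{d\nu(x+v)}{d\nu(x)}=e^{c_v(x)},\qquad c_v(x)=\sum_{n\in\Z}\bigl(\phi(A^n(x+v))-\phi(A^nx)\bigr).\]
For $k\in\Z^d\smallsetminus\{0\}$ we have
\[\hat c_v(k)=(e(kv)-1)\,\Theta(k),\qquad\Theta(k)=\sum_{n\in\Z}\hat\phi(kA^n).\]
If $g(x)=Bx+t$ belongs to $G$, then $c_{Bv}\circ g=c_v$ almost everywhere, and so everywhere. Comparing Fourier coefficients gives
\begin{equation}\label{eq:Theta}
\Theta(kB)=e(kt)\,\Theta(k).
\end{equation}

The set $\{\Theta\ne0\}$ spans $\Q^d$. Otherwise a nontrivial subtorus would leave every $c_v$ invariant, and by uniqueness it would preserve $\nu$. By \eqref{eq:Theta}, $G$ therefore contains only finitely many translations.

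Choose $\epsilon>0$ such that the $\bar G$-invariant set $\Omega=\{|\Theta|\ge\epsilon\}$ spans $\Q^d$. H\"older continuity gives $|\hat\phi(k)|\le C|k|^{-\alpha}$ for some $\alpha>0$. By hyperbolicity,
\[|\Theta(k)|\le C\bigl(\min_n|kA^n|\bigr)^{-\alpha}.\]
So $\Omega$ is a finite union of $A$-orbits, and it has $O(\log R)$ elements of norm at most $R$. A matrix is determined by the images of a basis contained in $\Omega$. Hence $\bar G$ has $O((\log R)^d)$ elements of norm at most $R$.

This bound excludes nonabelian free subgroups and nontrivial unipotent elements. By the Tits alternative and the Lie--Kolchin theorem, $\bar G$ is virtually abelian. Abelian subgroups of $\GL(d,\Z)$ are finitely generated. Since $G\to\bar G$ has finite kernel, $G$ is virtually free abelian of finite rank.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:E}]
By Theorem \ref{thm:C} and symmetry in time, it suffices to show that if $\mu$ is forwards partially SRB, then it is Lebesgue measure. In that case there is a smooth arc $\gamma$ in an unstable leaf such that $\gamma(t)$ is forward generic for $\mu$ for all $t$ in a set $I$ of positive length.

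Let $\gamma'_j$ be the component of $\gamma'$ in $E_j$. Take the least $i$ such that $\gamma_i'\ne0$ on a subset $I'\subset I$ of positive length. For $j<i$, the function $\gamma'_j$ vanishes almost everywhere on $I$, and hence vanishes to infinite order at almost every point of $I$. The matrix $A$ is diagonalizable over $\mathbb C$, so the powers of $O=e^{-\lambda_i}A|_{E_i}$ are dense in a compact Lie group $\mathbf O$. For a.e.\ $t\in I'$,
\[A^n\gamma(t+re^{-\lambda_in})=A^n\gamma(t)+r\,O^n\gamma_i'(t)+o(1),\]
locally uniformly in $r$.

Fix $k\in\Z^d\smallsetminus\{0\}$ and apply the character $x\mapsto e(kx)$ to this identity. Average over $t\in I'$ and $r\in[0,R]$, and then over $n$. Genericity and continuity of translation in $L^1$ give
\[|\hat\mu(k)|\le\frac1{|I'|}\int_{I'}\int_{\mathbf O}\min\Bigl(1,\frac1{R\,|kP\gamma'_i(t)|}\Bigr)\,dP\,dt.\]
Each component of $\mathbf O$ contains $O^n$ for all $n$ in an arithmetic progression. Along such a progression, the vectors $kA^n$ span $\Q^d$, by total irreducibility. So the analytic function $P\mapsto kP\gamma_i'(t)$ does not vanish identically on any component, and its zero set is null. Letting $R\to\infty$ gives $\hat\mu(k)=0$.
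\end{proof}

\end{document}
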